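\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Blocking of invasion in arbitrary habitats]
{Blocking of invasion in arbitrary habitats for diffusive Lotka-Volterra system with strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the two-species Lotka-Volterra system with strong competition when dispersal is generated by an arbitrary symmetric Markov operator and the growth rate depends on position. This covers heterogeneous diffusion in domains of any shape and dimension, lattices, networks and nonlocal dispersal. We prove that if the species differ only in their diffusion rates, then the slower diffuser can never invade: the territory it gains over all time is bounded by a constant times the perimeter of its initial territory. The constant does not depend on the domain or on the dispersal operator. The advantage of the faster diffuser was previously known on the homogeneous line and, in the limit of infinite competition, in one-dimensional periodic media. We obtain the same conclusion under explicit conditions on general parameters. In particular, it holds for all diffusion and growth rates once one competition coefficient is at least the square of the other, and this threshold is optimal. The proof constructs time-independent supersolutions from an indefinite energy and a second order structure of the system.
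\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Whether a species can take territory from an established competitor is a basic question of spatial ecology. The standard model for it is the diffusive Lotka-Volterra competition system
\begin{equation}\label{LV}
\begin{cases}
U_t=LU+\mu(x)\,U(1-U-k_1V), \quad & x\in X, \ t>0, \\
V_t=d\,LV+r\mu(x)\,V(1-k_2U-V), & x\in X, \ t>0.
\end{cases}
\end{equation}
Here $U,V\in[0,1]$ are the population densities, $X$ is the habitat, $L$ describes dispersal and $\mu$ is the local growth rate. The positive constants $d$ and $r$ compare the diffusion and growth rates of $V$ with those of $U$. We always assume the strong competition condition
\begin{equation}\label{SC}
k_1>1, \enskip k_2>1,
\end{equation}
under which both single-species states $(0,1)$ and $(1,0)$ are stable.

Most of the literature concerns the homogeneous line, where $X=\BR$, $L=\pd_x^2$ and $\mu\equiv1$. There \eqref{LV} has a monotone traveling wave $(\Phi,\Psi)(x+ct)$ joining $(0,1)$ at $-\infty$ to $(1,0)$ at $+\infty$. Its speed $c$ is unique and strictly decreasing in $k_1$ \cite{Ga82,Ka95}, and $c>0$ means that $U$ invades. The sign of $c$ was determined in various parameter ranges in \cite{ADD10,GL13,GN15}, among others. Nakamura and Ogiwara \cite{NO25} enlarged these ranges considerably by blocking the wave with explicit time-independent supersolutions. They left open two conjectures:
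\begin{itemize}
\item[(I)] If $r=1$ and $k_1=k_2$, then $c<0$ for all $d>1$ (``Unity is not strength'', see \cite{Gi19}).
\item[(II)] If $k_1\geq k_2^{\,2}$, then $c<0$ for all $d,r>0$ (suggested by the numerical study \cite{ADD12}).
\end{itemize}
Recently Kenne \cite{Ke26} proved (I), and Ma, Xiao and Zhou \cite{MXZ26} proved both (I) and (II).

The ecological question behind (I) and (II) is not tied to the homogeneous line, but much less is known in other habitats. Geometry alone can stop a front \cite{MM83,MNO23}. In one-dimensional periodic media, Girardin and Nadin \cite{GN18} obtained a result of type (I) in the limit of infinite competition, and Ding and Liang \cite{DL23} studied the sign of the speed for equal diffusion rates. Sufficient conditions on the one-dimensional lattice are given in \cite{WO21}. In his review \cite{Gi19}, Girardin observed that all the cases studied share one feature: the border between the two territories is either held in place by heterogeneity or moves in favor of the faster diffuser. The proofs in \cite{Ke26,MXZ26} do not show that this is a general law. They use translation invariance to exclude standing waves and then fix the sign of $c$ by continuity, whereas heterogeneous habitats can support standing fronts for open sets of parameters.

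The aim of the present paper is to prove this law, and the counterpart of (II), in every habitat of the following kind. Let $(X,dx)$ be a $\sigma$-finite measure space. Let $L$ be a nonpositive self-adjoint operator in $L^2(X)$ whose semigroup preserves positivity and satisfies $e^{tL}1=1$. Let $\mu$ be measurable with
\[
0<\mu_0\leq\mu(x)\leq\mu_1 .
\]
No periodicity or regularity is assumed. The main examples are
\begin{itemize}
\item[(a)] $L=\nabla\cdot(a(x)\nabla)$ on an open set $X\subset\BR^n$ with no-flux boundary condition, where $a$ is symmetric, bounded and uniformly elliptic;
\item[(b)] nearest-neighbor dispersal on $X\subset\mathbb{Z}^n$ with bounded symmetric rates;
\item[(c)] $L\xi(x)=\int_X J(x,x')(\xi(x')-\xi(x))\,dx'$ on $X\subset\BR^n$, where $J\geq0$ is bounded, symmetric and of finite range.
\end{itemize}
Fractional Laplacians, finite networks of patches and star-shaped metric graphs are also admitted. We write $\cE(\xi)=\|(-L)^{1/2}\xi\|_{L^2}^2$ for the Dirichlet energy and measure the boundary of a set $K\subset X$ by
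\begin{equation}\label{def:per}
\per(K):=\inf\Big\{\cE(\xi)+\int_{X\setminus K}\xi^2\,dx \ \Big|\ \xi\in L^2(X),\ \xi=1\mbox{ on }K\Big\}.
\end{equation}
In (a)-(c), $\per(K)$ is at most $CR^{n-1}$ if $K$ is the part of $X$ in a ball of radius $R\geq1$.

Our main result (Theorem \ref{thm:main}) gives explicit conditions on $(d,r,k_1,k_2)$ under which
\begin{equation}\label{intro-est}
\int_{X\setminus K}\sup_{t\geq1}\big\{U^2+(1-V)^2\big\}\,dx
\leq C\Big(\per(K)+\int_{X\setminus K}\big\{U_0^2+(1-V_0)^2\big\}\,dx\Big)
\end{equation}
for all sets $K$ and all initial data $(U_0,V_0)$. The constant is independent of $X$ and $L$. Thus a population of $U$ that initially holds a territory $K$, however large, never gains more than the volume of a boundary layer. The conditions contain the whole parameter ranges of (I) and (II).

As in \cite{NO25}, we block the invasion by a time-independent supersolution. It cannot be explicit here, and we obtain it as the limit of an auxiliary evolution. We estimate that evolution by the identity \eqref{maxwell} below, which is a differential form of the Maxwell-type identity for standing waves found in \cite{Ke26,MXZ26} (see also \cite{GL13}). The corresponding energy is indefinite, and two new facts make it usable. First, the auxiliary evolution is monotone with respect to a second cone, contained in the usual one, and this gives the dissipation a sign. Second, the evolution stays in a polygon on which the negative part of the energy is dominated by the potential.

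The paper is organized as follows. Section \ref{S:algebra} contains the algebraic properties of the nonlinearity, and Section \ref{S:super} the construction of the supersolution. In Section \ref{S:outcome} we prove \eqref{intro-est} and deduce the sign of the speed of pulsating fronts in all directions (Corollary \ref{cor:front}). Section \ref{S:symmetric} treats the symmetric case (Theorem \ref{thm:sym}), and Section \ref{S:determinacy} the case of strongly asymmetric competition (Theorem \ref{thm:determinacy}).

%%%%%%%%%%%%%%%%
\section{Algebraic structure of the nonlinearity}\label{S:algebra}

In the variables $y=(u,v)=(U,1-V)$, system \eqref{LV} reads
\begin{equation}\label{Co}
u_t=Lu+\mu f(u,v), \qquad v_t=d\,Lv+r\mu g(u,v),
\end{equation}
where
\[
f(u,v):=u(1-u-k_1(1-v)), \qquad g(u,v):=(1-v)(k_2u-v).
\]
This system is cooperative on $[0,1]^2$. Measurable initial data with values in this square give a unique global mild solution with values in the square, and the comparison theorem holds.

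We put $\rho:=d/r$ and $F=(F_1,F_2):=(f,g/\rho)$, and we introduce the constants
\begin{gather*}
N:=\rho(k_1-1)+k_2-1,\qquad D:=\rho k_1+k_2,\qquad A:=N\Big(\frac1{k_2}-\frac1{k_1}\Big),\\
\theta:=\frac{1+\rho}{D}=1-\frac ND,\qquad \omega_1:=\frac{\rho k_1}{D},\qquad \omega_2:=\frac{k_2}{D}=1-\omega_1,\\
a_1:=1-\frac{N}{k_2},\qquad a_2:=1-\frac{N}{\rho k_1}.
\end{gather*}
Our results hold under either of the following conditions:
\begin{align}
\rho>1 \quad\mbox{and}\quad &\delta:=A+(\rho-1)\Big(1-\frac1{\sqrt{k_1}}\Big)^2>0, \label{N1}\tag{N1}\\
\rho\leq1 \quad\mbox{and}\quad &\delta:=A-(1-\rho)\Big(1+\frac1{k_1}-\frac2{k_2}\Big)>0. \label{N2}\tag{N2}
\end{align}

We shall use the linear coordinates
\[
p:=\omega_2u+\omega_1v,\qquad \sigma:=v-u,
\]
in which $u=p-\omega_1\sigma$ and $v=p+\omega_2\sigma$. We also set $q(s):=3s^2-2s^3$ and
\begin{equation}\label{def:G}
G:=\rho f-g=\sigma(\rho u+1-v)-Nu(1-v).
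\end{equation}
Finally, writing $s^+=\max\{s,0\}$, we define a convex polygon and a cone by
\begin{align*}
\cR&:=\{(u,v)\mid 0\leq u\leq v\leq1,\ u\geq a_1v,\ 1-v\geq a_2(1-u)\},\\
\Gamma&:=\{(Y_1,Y_2)\mid Y_1\geq a_1^+Y_2,\ Y_2\geq a_2^+Y_1\}.
\end{align*}
Since $a_1,a_2<1$, the polygon $\cR$ contains the segment from $(0,0)$ to $(1,1)$. For the same reason $\Gamma$ lies in the closed first quadrant and has $(1,1)$ in its interior.

\begin{proposition}\label{prop:cone}
{\rm (i)} There is $h_0>0$ such that $y+hF(y)\in\cR$ for $y\in\cR$ and $0\leq h\leq h_0$.

{\rm (ii)} In the coordinates $(u-a_1^+v,\ v-a_2^+u)$, the Jacobian matrix of the vector field $F$ has nonnegative off-diagonal entries on $\cR$.
\end{proposition}

\begin{proof}
For (i) it suffices to show $\nabla l\cdot F\geq-Cl$ on $\cR$ for each affine constraint $l\geq0$ defining $\cR$. This is clear for $l=u$ and $l=1-v$, and it follows from \eqref{def:G} for $l=\sigma$. The constraint involving $a_i$ is redundant if $a_i\leq0$. For (ii) we must show that $F_1-a_1^+F_2$ has a nonnegative derivative in the direction $(a_1^+,1)$, and likewise $F_2-a_2^+F_1$ in the direction $(1,a_2^+)$. When the relevant $a_i$ is nonpositive, this is the usual cooperativity.

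Let $a_1>0$ and $w:=u-a_1v$. Using $k_2a_1=1-\rho(k_1-1)$, we find
\[
F_1-a_1F_2=a_1(1-a_1)v^2+w\big\{(1+\rho^{-1}-2a_1)v-w-\rho^{-1}\big\}.
\]
This is at least $-Cw$ on $\cR$. Since $\sigma=(1-a_1)v-w$, its derivative with respect to $v$ at fixed $w$ equals
\[
2a_1\sigma+(1+\rho^{-1})w\geq0.
\]
This proves the two assertions concerning $a_1$. Those concerning $a_2$ follow by the substitution $(u,v,\rho,k_1,k_2)\mapsto(1-v,1-u,1/\rho,k_2,k_1)$, which exchanges $a_1$ and $a_2$ and carries $F$ to a positive multiple of the new vector field.
\end{proof}

Next we consider the symmetric bilinear form on $\BR^2$ given by
\begin{equation}\label{def:B}
\begin{aligned}
\cB(Z,Y)&:=\rho Z_1(Y_2-a_2Y_1)+\rho Z_2(Y_1-a_1Y_2)\\
&\phantom{:}=\beta\,p(Z)p(Y)-\rho\theta\,\sigma(Z)\sigma(Y),\qquad \beta:=\frac{ND}{k_1k_2}.
\end{aligned}
\end{equation}
The two expressions agree by comparison of coefficients. The second shows that $\cB$ is indefinite, and the first shows that $\cB(Y,Y)\geq0$ for $Y\in\Gamma$. Regarding $G$ as a function of $(p,\sigma)$, we define
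\[
H_0:=\theta\int_0^\sigma G(p,s)\,ds,\qquad T:=3p(1-p)\sigma-\omega_1\omega_2\sigma^3,
\]
and $S_i:=(1-\theta)T-\theta\omega_i\sigma^3$ for $i=1,2$.

\begin{proposition}\label{prop:identity}
{\rm (i)} Along any $C^1$ curve $y(t)$,
\begin{equation}\label{maxwell}
\cB(F(y),y_t)=\pd_t\Big(H_0-\frac A6\,q(p)\Big)-\frac{\rho-1}{2}\,\sigma^2p_t .
\end{equation}

{\rm (ii)} We have $3\theta\sigma G-6H_0=\rho S_1+S_2$. The functions $T$, $S_1$ and $S_2$ are nonnegative on $\cR$.
\end{proposition}

\begin{proof}
(i) By \eqref{def:B}, $\cB(F(y),y_t)=Mp_t+\theta G\sigma_t$, where
\[
M=N\Big(\frac f{k_1}+\frac g{k_2}\Big)=N\Big(\frac{u(1-u)}{k_1}-\frac{v(1-v)}{k_2}\Big).
\]
Differentiation in the coordinates $(p,\sigma)$ gives
\begin{align*}
\pd_\sigma M&=-\theta N(1-u-v)-(1-\theta)(\rho-1)\sigma,\\
\pd_pG&=-N(1-u-v)+(\rho-1)\sigma .
\end{align*}
Hence $\pd_\sigma M=\theta\,\pd_pG-(\rho-1)\sigma$. As $M=-Ap(1-p)$ for $\sigma=0$, we obtain
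\[
M=\pd_pH_0-Ap(1-p)-\frac{\rho-1}2\sigma^2,
\]
and \eqref{maxwell} follows.

(ii) As a polynomial in $\sigma$, the function $G$ is quadratic, with constant term $-Np(1-p)$ and leading coefficient $-(\rho\omega_1+\omega_2+N\omega_1\omega_2)$. Therefore
\[
3\theta\sigma G-6H_0=\theta\{NT-(\rho\omega_1+\omega_2)\sigma^3\}.
\]
This equals $\rho S_1+S_2$ because $\theta N=(1+\rho)(1-\theta)$. The inequalities defining $\cR$ are $\sigma\geq0$ and
\[
\omega_1\sigma\leq p,\quad \omega_2\sigma\leq1-p,\quad \theta\omega_2\sigma\leq(1-\theta)p,\quad \theta\omega_1\sigma\leq(1-\theta)(1-p).
\]
The product of the first two gives $T\geq2p(1-p)\sigma\geq0$. Multiplying the first by the fourth and the second by the third, we get $\theta\omega^2\sigma^2\leq(1-\theta)p(1-p)$, where $\omega:=\max\{\omega_1,\omega_2\}\geq1/2$. Thus $(1-\theta)T\geq2\theta\omega^2\sigma^3\geq\theta\omega\sigma^3$.
\end{proof}

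The last term of \eqref{maxwell} is not a time derivative. We combine it with two further terms, which correspond to additional test functions in Section \ref{S:super}.

\begin{proposition}\label{prop:potential}
Assume either \eqref{N1} together with $k_2\geq k_1$, or \eqref{N2}. Then there are constants $\eta_1\geq0$, $\eta_2\in[0,1]$, $c_0>0$ and a function $H\in C^1(\cR)$ with $|H|\leq Cv^2$ such that
\begin{equation}\label{H1}
\cB(F(y),y_t)+\eta_1fu_t+\eta_2v(k_2u-v)v_t\leq\pd_tH(y)
\end{equation}
along every $C^1$ curve in $\cR$ with $u_t,v_t\geq0$, and
\begin{equation}\label{H2}
\frac\theta2\,\sigma G-H\geq c_0v^2\quad\mbox{on }\cR.
\end{equation}
\end{proposition}

\begin{proof}
In both cases we take
\[
H:=H_0-\frac A6\,q(p)-\frac{|\rho-1|}{6}\,B
\]
with a function $B=O(v^2)$ given below. By Proposition \ref{prop:identity} (ii), six times the left-hand side of \eqref{H2} is
\[
\Pi:=Aq(p)+\rho S_1+S_2+|\rho-1|B .
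\]
Since $p\geq\omega_1v$, \eqref{H2} follows once $\Pi$ is bounded below by a positive multiple of $p^2$. In checking \eqref{H1} we use $\sigma^2p_t=\sigma^2v_t-\omega_2(\sigma^3)_t/3$ and $\sigma^2(2u+v)=v^3-3u^2v+2u^3$.

\smallskip
\emph{The case \eqref{N1} with $k_2\geq k_1$.} Put $\lambda:=\sqrt{k_1}$, $\alpha:=1-1/\lambda$ and $\ell:=v-\lambda u$. We have
\begin{equation}\label{param}
\theta\leq1/k_1=(1-\alpha)^2,\qquad \omega_1\geq\omega_2 .
\end{equation}
The first inequality comes from $k_2\geq k_1$. If the second failed, then $k_2>\rho k_1$, and so $-A>(\rho-1)(1-1/k_1)>(\rho-1)\alpha^2$, contrary to \eqref{N1}.

Let $\eta_1:=(\rho-1)\alpha(1-\alpha)$, $\eta_2:=0$ and
\begin{gather*}
B:=-\omega_2\sigma^3+\alpha^2v^3+3\alpha^2(\lambda+1)u^2(1-v)+I,\\
I:=\alpha(1-\alpha)\sigma^2(2u+v)+(1-\alpha)(\ell^+)^3 .
\end{gather*}
Since $\alpha(\lambda+1)=(1-\alpha)(k_1-1)$, differentiation yields
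\[
\alpha(1-\alpha)fu_t-\frac12\sigma^2p_t=-\frac16B_t-\frac1{2\lambda}\big\{\ell^2v_t-(\ell^+)^2\ell_t\big\}.
\]
The expression in braces is nonnegative when $u_t,v_t\geq0$. Together with \eqref{maxwell}, this gives \eqref{H1}.

To estimate $\Pi$, we use $v^3-q(p)=\omega_2^2\sigma^2(2p+v)-3p^2(1-v)$ to write
\begin{equation}\label{Z}
B-\alpha^2q(p)=I-\omega_2\sigma^3+\alpha^2\omega_2^2\sigma^2(2p+v)-3\alpha^2\{p^2-(\lambda+1)u^2\}(1-v).
\end{equation}
As $\ell=\sigma-(\lambda-1)u$, convexity gives $(\ell^+)^3\geq\sigma^3-3(\lambda-1)\sigma^2u$. Hence $I$ has the two lower bounds
\[
I\geq\alpha(1-\alpha)\sigma^3,\qquad I\geq\sigma^3-\alpha^2\sigma^2(2u+v).
\]
We average them with weights $\omega_1$ and $\omega_2$, and use $p\geq u$. The first three terms on the right-hand side of \eqref{Z} then add up to at least
\[
\alpha(1-\alpha)\omega_1\sigma^3-\alpha^2\omega_1\omega_2\sigma^2(2u+v).
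\]
Here $2u+v\leq3p-\omega_1\sigma$ by \eqref{param}. For the last term of \eqref{Z}, we note that
\[
p^2-(\lambda+1)u^2\leq(1+1/\lambda)\,p(p-u)=(2-\alpha)\omega_1p\sigma,
\]
because the difference of the two sides is a positive definite quadratic form in $(p,u)$. Since $T=3p\sigma(1-v)+\omega_2\sigma^2(3p-\omega_1\sigma)$, we arrive at
\[
B-\alpha^2q(p)\geq\alpha(1-\alpha)\omega_1\sigma^3-\alpha^2(2-\alpha)T\geq-\alpha S_1 .
\]
The last step uses $1-\alpha\geq\theta$ and $\alpha(2-\alpha)\leq1-\theta$, both of which follow from \eqref{param}. Consequently,
\[
\Pi\geq\delta q(p)+\{\rho-(\rho-1)\alpha\}S_1+S_2\geq\delta p^2 .
\]

\smallskip
\emph{The case \eqref{N2}.} Put $b_i:=1-1/k_i$. Then $\omega_1b_1+\omega_2b_2=1-\theta$ and $\delta=A+(1-\rho)(b_1-2b_2)$. We have $A>0$, since otherwise $b_1\leq b_2$ and $\delta\leq0$. Let $\eta_i:=(1-\rho)/k_i$ and
\[
B:=\omega_2\sigma^3+\sigma^2(2u+v)+b_1q(u)-2b_2v^3 .
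\]
Differentiation yields
\[
\frac{fu_t}{k_1}+\frac{v(k_2u-v)v_t}{k_2}+\frac12\sigma^2p_t=-\frac16B_t,
\]
so that \eqref{H1} holds with equality. Expanding in $\sigma$, we find
\begin{align*}
q(p)-q(u)&=\omega_1T+3\omega_1\sigma u(1-v)+\omega_1\sigma^2(3u+\omega_1\sigma)\\
&\leq\omega_1T+3p^2(1-v)+\omega_1\sigma^2(3u+\sigma),\\
2(v^3-p^3)&=\omega_2T+6\omega_2\sigma p^2-3\omega_2\sigma p(1-v)+\omega_2^2\sigma^2\{3u+(4-2\omega_2)\sigma\}\\
&\leq\omega_2T+6\omega_2\sigma p^2+\omega_2\sigma^2(3u+2\sigma).
\end{align*}
The first two terms of $B$ add up to $\omega_1\sigma^2(3u+\sigma)+\omega_2\sigma^2(3u+2\sigma)$. It follows that
\[
B\geq b_1\{q(p)-3p^2(1-v)\}-2b_2(p^3+3\omega_2\sigma p^2)-(1-\theta)T+\theta\sigma^3 .
\]
Now $q(p)=p^3+3\omega_2\sigma p^2+3p^2(1-v)$, and the last two terms above add up to at least $-S_2$. Therefore
\[
\Pi\geq\delta p^2(p+3\omega_2\sigma)+3Ap^2(1-v)+\rho(S_1+S_2)\geq\min\{\delta,A\}\,p^2,
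\]
where we used $p+\omega_2\sigma+(1-v)=1$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Construction of time-independent supersolutions}\label{S:super}

In this section we assume that
\begin{equation}\label{bounded}
L\xi=j(P\xi-\xi),
\end{equation}
where $j>0$ and $P$ is a positivity preserving self-adjoint contraction in $L^2(X)$ with $P1=1$. The evolution equations below are then ordinary differential equations in $L^2\cap L^\infty$. No constant will depend on $j$ or $P$, and this will allow us to remove \eqref{bounded} in Section \ref{S:outcome}.

Unless otherwise stated, $C$ and $c_1$ denote positive constants depending only on $d,r,k_1,k_2,\mu_0,\mu_1$. We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. We use the standard contraction property of Dirichlet forms \cite[Chapter I]{BH91}: if $h$ is Lipschitz continuous and $h(0)=0$, then
\begin{equation}\label{contraction}
\cE(h\circ\xi)\leq\operatorname{Lip}(h)^2\,\cE(\xi).
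\end{equation}

\begin{proposition}\label{prop:supersol}
Assume \eqref{bounded} and either \eqref{N1} or \eqref{N2}. Let $\phi\in L^2(X)$ satisfy $0\leq\phi\leq1$, and set $\Omega:=\{\phi<1\}$. Then \eqref{Co} has a time-independent supersolution $(u_+,v_+)$ such that
\[
\phi/2\leq u_+\leq v_+\leq1\ \mbox{ in }X,\qquad u_+=v_+=1\ \mbox{ in }X\setminus\Omega,
\]
and
\begin{equation}\label{super-est}
\|v_+\|_\Omega^2\leq C\big(\cE(\phi)+\|\phi\|_\Omega^2\big).
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{N1} holds and $k_2<k_1$, we replace $k_2$ by $k_1$. This preserves \eqref{N1}, and a supersolution of the new system is one of the old system because $g$ increases with $k_2$. Thus Proposition \ref{prop:potential} is available.

\smallskip
\emph{Step 1: an auxiliary evolution.} Since $(1,1)$ is interior to $\Gamma$ and $|F(s,s)|\leq Cs$, we can fix a constant $\Lambda\geq\mu_1k_1$ such that
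\begin{equation}\label{Lambda}
\Lambda s\,(1,1)+\mu(x)F(s,s)\in\Gamma\qquad(0\leq s\leq1,\ x\in X).
\end{equation}
Put $E(\xi):=\cE(\xi)+\Lambda\|\xi\|_\Omega^2$. Let $\psi$ minimize $E$ among the functions equal to $1$ outside $\Omega$, and let $\psi^*$ minimize $E$ among those which in addition lie above $\phi$. By \eqref{contraction}, both take values in $[0,1]$. Moreover $E(\psi)\leq E(\psi^*)\leq E(\phi)$, and
\[
L\psi=\Lambda\psi,\qquad \chi:=\Lambda\psi^*-L\psi^*\geq0\qquad\mbox{in }\Omega .
\]
Outside $\Omega$ we have $L\psi^*\leq0$. Hence, for $0\leq\xi\in L^2(X)$,
\begin{equation}\label{chi}
\int_\Omega\chi\xi\,dx\leq-\int_X\xi L\psi^*\,dx+\Lambda\int_\Omega\xi\psi^*\,dx\leq E(\phi)^{1/2}E(\xi)^{1/2}.
\end{equation}
Let $y=(u,v)$ solve
\begin{equation}\label{aux}
\begin{cases}
y_t=Ly+\mu F(y)+\chi\,(1-u,1-v)\quad&\mbox{in }\Omega,\\
y=(1,1)&\mbox{in }X\setminus\Omega,\\
y=(\psi,\psi)&\mbox{at }t=0 .
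\end{cases}
\end{equation}
Unlike \eqref{Co}, this system has the same diffusion rate in both components.

If $y$ takes values in $\cR$, then so does $Py$. By Proposition \ref{prop:cone} (i), a short explicit Euler step for \eqref{aux} is an average of three points of $\cR$, one for each term on the right-hand side. Therefore $y$ exists for all $t\geq0$ and takes values in $\cR$.

At $t=0$, we have $y_t\in\Gamma$ by \eqref{Lambda}. By Proposition \ref{prop:cone} (ii), the pair $(u_t-a_1^+v_t,\ v_t-a_2^+u_t)$ solves a linear cooperative system in $\Omega$, and it vanishes outside $\Omega$. Hence
\begin{equation}\label{monotone}
y_t\in\Gamma\quad\mbox{for all }t\geq0 .
\end{equation}
In particular $u_t,v_t\geq0$.

\smallskip
\emph{Step 2: the energy inequality.} Fix $\varepsilon\in(0,1)$ with $\varepsilon\log(1+1/\varepsilon)\leq c_0/2$. For $Z\in\BR^2$, set
\[
\cM(Z):=\cB(Z,y_t)+\eta_1Z_1u_t+\rho\eta_2Z_2\,\frac{v\,v_t}{1+\varepsilon-v}.
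\]
By \eqref{monotone} we have $\cM(y_t)\geq0$. Thus
\begin{equation}\label{three}
0\leq\int_\Omega\cM(Ly)\,dx+\int_\Omega\mu\,\cM(F(y))\,dx+\int_\Omega\chi\,\cM(1-u,1-v)\,dx .
\end{equation}

To treat the first integral, let $z:=\sqrt{1+\varepsilon-v}$ and $\tilde z:=\sqrt{1+\varepsilon}-z\in L^2(X)$. From $P(z^2)\geq(Pz)^2\geq2zPz-z^2$ we get $Lv=-L(z^2)\leq-2zLz$. Since $v_t=-2zz_t\geq0$, it follows that
\[
\frac{v\,v_t}{1+\varepsilon-v}\,Lv=\Big(\frac{1+\varepsilon}{z^2}-1\Big)v_tLv\leq4(1+\varepsilon)\,\tilde z_tL\tilde z-v_tLv .
\]
Recall that $y_t=0$ outside $\Omega$. By \eqref{def:B} and the symmetry of $L$, the first integral in \eqref{three} is therefore at most $-Q'(t)$, where
\[
Q:=\frac\beta2\cE(p)-\frac{\rho\theta}2\cE(\sigma)+\frac{\eta_1}2\cE(u)+\frac{\rho\eta_2}2\big\{4(1+\varepsilon)\cE(\tilde z)-\cE(v)\big\}.
\]
As $v=2\sqrt{1+\varepsilon}\,\tilde z-\tilde z^2$, the expression in braces is nonnegative by \eqref{contraction}. The same property gives $\cE(\tilde z)\leq\cE(v)/(4\varepsilon)$. Hence
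\[
Q(t)\geq\frac\beta2\cE(p)-\frac{\rho\theta}2\cE(\sigma),\qquad Q(0)\leq C\cE(\psi).
\]

For the second integral, \eqref{H1} gives
\[
\cM(F(y))\leq\pd_tH(y)+\frac{\varepsilon v^2v_t}{1+\varepsilon-v}.
\]
Since $v$ is nondecreasing, the integral of the last term over $(0,t)$ is at most $c_0v(t)^2/2$. Also $|H(\psi,\psi)|\leq C\psi^2$. For the third integral, we use $\cM(1-u,1-v)\leq Cp_t$ and \eqref{chi}. Integrating \eqref{three} over $(0,t)$, we obtain
\begin{equation}\label{energy}
\frac\beta2\cE(p)-\frac{\rho\theta}2\cE(\sigma)-\int_\Omega\mu\Big(H(y)+\frac{c_0}2v^2\Big)dx\leq CE(\phi)+CE(\phi)^{1/2}E(p)^{1/2}.
\end{equation}

\smallskip
\emph{Step 3: control of the negative term.} The function $\sigma$ vanishes outside $\Omega$ and satisfies $\rho\sigma_t=\rho L\sigma-\mu G-\rho\chi\sigma$ in $\Omega$. Multiplication by $\sigma$ gives
\[
-\rho\,\cE(\sigma)\geq\frac\rho2\,\pd_t\|\sigma\|_\Omega^2+\int_\Omega\mu\sigma G\,dx .
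\]
We insert this into \eqref{energy} and use \eqref{H2}, $p\leq v$ and Young's inequality. The result is
\[
\frac{\rho\theta}4\,\pd_t\|\sigma\|_\Omega^2+c_1E(p)\leq CE(\phi).
\]
Since $\sigma=0$ at $t=0$ and $v\leq p/\omega_1$, we have
\[
\frac1\tau\int_0^\tau\|v(t)\|_\Omega^2\,dt\leq CE(\phi)\qquad\mbox{for all }\tau>0 .
\]
By monotonicity, $y(t)$ converges in $L^2$ as $t\to\infty$ to a limit $(u_+,v_+)$ which takes values in $\cR$ and satisfies \eqref{super-est}.

\smallskip
\emph{Step 4: properties of the limit.} The limit is a stationary solution of \eqref{aux}. Hence
\[
Lu_++\mu f(u_+,v_+)\leq0,\qquad d\,Lv_++r\mu g(u_+,v_+)\leq0
\]
in $\Omega$. These inequalities also hold outside $\Omega$, where both components take their maximal value $1$ and $f=g=0$. Finally, let $\xi:=\psi^*/2-u_+$. Since $\mu f\geq-\Lambda u$, we have
\[
(L-\Lambda-\chi)\xi\geq\chi(1-\psi^*)/2\geq0\quad\mbox{in }\Omega,
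\]
while $\xi<0$ outside $\Omega$. The maximum principle yields $u_+\geq\psi^*/2\geq\phi/2$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Determining the outcome of invasion in arbitrary habitats}\label{S:outcome}

We now return to a general habitat $(X,L,\mu)$ as described in the introduction.

\begin{theorem}\label{thm:main}
Assume \eqref{N1} or \eqref{N2}. There is a constant $C$, depending only on $d,r,k_1,k_2,\mu_0,\mu_1$, with the following property. Let $(U,V)$ be a solution of \eqref{LV} with initial data $0\leq U_0,V_0\leq1$, and let $K\subset X$ be measurable. Then there is a time-independent function $\zeta$ such that
\[
U(\cdot,t)\leq\zeta,\qquad 1-V(\cdot,t)\leq\zeta\qquad\mbox{a.e. in $X$, for every }t\geq1,
\]
and
\begin{equation}\label{main-est}
\int_{X\setminus K}\zeta^2\,dx\leq C\Big(\per(K)+\int_{X\setminus K}\big\{U_0^2+(1-V_0)^2\big\}\,dx\Big).
\end{equation}
\end{theorem}

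\begin{proof}
Let $M_0$ be the quantity in parentheses in \eqref{main-est}. We may assume that it is finite. Then $K$ has finite measure and $y_0=(U_0,1-V_0)$ belongs to $L^2(X)$.

First suppose that $L$ has the form \eqref{bounded}, and let $\xi$ be the minimizer in \eqref{def:per}. Let $(\hat u,\hat v)$ equal $(1,1)$ in $K$ and solve \eqref{Co} in $X\setminus K$ with initial data $y_0$. It lies above the solution $(u,v)=(U,1-V)$. We multiply its two equations by $\hat u-\xi$ and $\hat v-\xi$, which vanish in $K$. We have
\[
\int_X(\hat u-\xi)L\hat u\,dx\leq\frac12\cE(\xi)-\frac12\cE(\hat u),
\]
and likewise for $\hat v$. Since $|f|+|g|\leq C(u+v)$, Gronwall's inequality gives
\[
\int_0^1\Big(\cE(\hat u)+\cE(\hat v)+\|\hat u+\hat v\|_{X\setminus K}^2\Big)dt\leq CM_0 .
\]
Hence there is $t_0\in(0,1)$ such that $\phi:=\min\{2(\hat u+\hat v)(\cdot,t_0),1\}$ satisfies
\[
\cE(\phi)+\|\phi\|_{X\setminus K}^2\leq CM_0 .
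\]
The set $\{\phi=1\}$ contains $K$, and its part outside $K$ has measure at most $CM_0$. The supersolution $(u_+,v_+)$ given by Proposition \ref{prop:supersol} lies above $(u,v)$ at time $t_0$, and therefore at all later times. Thus $\zeta:=v_+$ has the required properties.

For general $L$, let $L_j:=j(e^{L/j}-1)$. These operators have the form \eqref{bounded}. By the spectral theorem, their Dirichlet energies do not exceed $\cE$, and $e^{tL_j}\to e^{tL}$ strongly in $L^2$ as $j\to\infty$. Let $(u_j,v_j)$ solve \eqref{Co} with $L_j$ in place of $L$ and with initial data $y_0$. By Duhamel's formula and Gronwall's inequality, $(u_j,v_j)\to(u,v)$ in $L^2$ for each $t$. The first part of the proof gives functions $0\leq\zeta_j\leq1$ with $\|\zeta_j\|_{X\setminus K}^2\leq CM_0$ and $u_j,v_j\leq\zeta_j$ for $t\geq1$. Any weak limit point $\zeta$ of $(\zeta_j)$ in $L^2(X)$ has the required properties.
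\end{proof}

When the conclusion of Theorem \ref{thm:main} holds for given $(d,r,k_1,k_2)$, we say that \emph{$U$ is confined in every habitat}. Conditions for $V$ to be confined are obtained by exchanging the species, that is, by replacing $(d,r,k_1,k_2,L,\mu)$ with $(1/d,1/r,k_2,k_1,dL,r\mu)$.

\begin{remark}
For $K=\emptyset$, the theorem says that the $L^2$ distance of $(U,V)$ from $(0,1)$ is bounded for all $t\geq1$ by a fixed multiple of its initial value, however large that value is. In particular, $U$ cannot take over a habitat of finite measure unless the initial disturbance covers a fixed fraction of it. This fraction does not depend on the size or shape of the habitat.
\end{remark}

Because \eqref{main-est} involves the perimeter of $K$ and not its volume, it also excludes invasion in a single direction.

\begin{corollary}\label{cor:front}
Suppose that $U$ is confined in every habitat, and let $(X,L)$ be one of the examples {\rm (a)-(c)}. Let $\nu\in\BR^n$ be a unit vector, and assume that $U_0+1-V_0\leq C_0e^{\gamma x\cdot\nu}$ for some $C_0,\gamma>0$. Then
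\begin{equation}\label{front-est}
\sup_{t\geq1}\ \limsup_{R\to\infty}\ \frac1{R^{n-1}}\int_{\{x\in X\,\mid\,|x|<R,\ x\cdot\nu<0\}}\big\{U^2+(1-V)^2\big\}\,dx<\infty .
\end{equation}
In particular, let the habitat be periodic, and let $(\Phi,\Psi)(x\cdot\nu+ct,x)$ be a pulsating front. Assume that, uniformly in the second argument, its profile tends to $(1,0)$ at $+\infty$ and exponentially to $(0,1)$ at $-\infty$. Then $c\leq0$.
\end{corollary}

\begin{proof}
In this proof, constants may also depend on the habitat and on $C_0,\gamma$. Let $X_R:=\{x\in X\mid|x|<R\}$ with $R\geq1$. Let $y^R$ be the solution of \eqref{Co} whose initial data equal $y_0$ in $X_{2R}$ and vanish elsewhere. For $K:=X_{2R}\cap\{x\cdot\nu\geq0\}$, a Lipschitz cutoff of unit width shows that $\per(K)\leq CR^{n-1}$. By \eqref{main-est},
\[
\|y^R(t)\|_{X\setminus K}^2\leq CR^{n-1}\qquad(t\geq1).
\]

Let $h$ be the indicator function of $X\setminus X_{2R}$. Iterating Duhamel's formula, we get
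\[
|y(t)-y^R(t)|\leq\int e^{sL}h\ \pi_t(ds),
\]
where $\pi_t$ is a finite measure on $[0,(1+d)t]$ independent of $R$. Take a function $\xi$ with Lipschitz constant $1/R$ which equals $1$ for $|x|\leq R$ and $0$ for $|x|\geq2R$. If $P_s(dx,dx')$ denotes the symmetric measure on $X\times X$ associated with $e^{sL}$, then
\[
\int_{X_R}e^{sL}h\,dx\leq\frac12\iint(\xi(x)-\xi(x'))^2P_s(dx,dx')\leq s\,\cE(\xi)\leq CsR^{n-2}.
\]
For fixed $t$, the integral of $|y-y^R|$ over $X_R$ is thus $O(R^{n-2})$, and \eqref{front-est} follows. For a front with $c>0$, we would have $U\geq1/2$ in $\{x\cdot\nu\geq C-ct\}$, and the upper limit in \eqref{front-est} would grow linearly in $t$.
\end{proof}

\begin{remark}\label{rem:sharp}
On the homogeneous line, Corollary \ref{cor:front} gives $c\leq0$. Since \eqref{N1} and \eqref{N2} are open conditions on $k_1$ and $c$ is strictly decreasing in $k_1$, they in fact imply $c<0$. They reach the zero-speed threshold of the line, and hence cannot be improved, in three regimes:
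\begin{itemize}
\item For $d=r$, \eqref{N2} reads $k_1>k_2$.
\item As $d/r\to0$, \eqref{N2} becomes $k_1>k_2^{\,2}$, the threshold of \cite{ADD10}.
\item As $k_1,k_2\to\infty$ with fixed ratio, both conditions become $d/r>(k_2/k_1)^2$, the threshold of \cite{GN15}.
\end{itemize}
\end{remark}

%%%%%%%%%%%%%%%%
\section{Symmetric nonlinearity case}\label{S:symmetric}

For $r=1$ and $k_1=k_2=:k$, system \eqref{LV} becomes
\begin{equation}\label{LVS}
\begin{cases}
U_t=LU+\mu(x)\,U(1-U-kV), \quad & x\in X, \ t>0, \\
V_t=d\,LV+\mu(x)\,V(1-V-kU), & x\in X, \ t>0.
\end{cases}
\end{equation}
This is the setting of the ``Unity is not strength'' problem, which was settled on the homogeneous line in \cite{Ke26,MXZ26}. The next theorem shows that no choice of geometry, growth rate $\mu$ or symmetric dispersal can reverse the outcome.

\begin{theorem}\label{thm:sym}
For all $d>1$ and $k>1$, the slower diffuser $U$ in \eqref{LVS} is confined in every habitat. In particular, if $U$ initially occupies a set $K$ and $V$ its complement, both at carrying capacity, then
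\[
\int_{X\setminus K}\big\{U^2+(1-V)^2\big\}\,dx\leq C(d,k,\mu_0,\mu_1)\per(K)\qquad\mbox{for all }t\geq1 .
\]
Moreover, the pulsating fronts in Corollary {\rm\ref{cor:front}} have speed $c\leq0$ in every direction and in every dimension.
\end{theorem}

\begin{proof}
Here $A=0$ and $\rho=d>1$, so \eqref{N1} holds. The assertions follow from Theorem \ref{thm:main} and Corollary \ref{cor:front}.
\end{proof}

\begin{remark}
One cannot assert in addition that the faster diffuser invades, since a narrow passage or a junction can block it as well \cite{MM83,MNO23}. The symmetry of $L$ cannot be dropped, since on the line a strong drift carries the front in either direction.
\end{remark}

\begin{remark}
In \eqref{LVS} the carrying capacity is constant. Suppose instead that the reaction terms are $U(m-U-kV)$ and $V(m-V-kU)$, where $m=m(x)$ is nonconstant and $1\leq m\leq m_1$. For $k=1$ in a bounded domain, the slower diffuser invades when rare and excludes the faster one \cite{DHMP98}. This instability persists for $k$ slightly above $1$, so Theorem \ref{thm:sym} does not extend to this model for all $k>1$.

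Strong competition nevertheless blocks the slower diffuser. Replace $m$ by $m_1$ in the first equation and by $1$ in the second, which can only favor $U$. Then $(U/m_1,V)$ solves \eqref{LV} with $\mu=m_1$, $\rho=dm_1$, $k_1=k/m_1$ and $k_2=km_1$. If $d>m_1^3$, then \eqref{N1} holds for all large $k$ by Remark \ref{rem:sharp}. For such $k$ we obtain $\|U(t)\|_{X\setminus K}^2\leq C\per(K)$ for $t\geq1$, provided that $U_0\leq m_1$ in $K$ and that $U_0=0$, $V_0\geq1$ outside $K$.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Determinacy of the outcome under strongly asymmetric competition}\label{S:determinacy}

On the homogeneous line, Nakamura and Ogiwara \cite[Theorem 6.1]{NO25} showed that the sign of $c$ is independent of $d$ and $r$ when $k_1$ and $k_2$ are far enough apart. The exact thresholds were established in \cite{MXZ26}. We show that the same thresholds remain valid when the habitat is allowed to vary as well.

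\begin{theorem}\label{thm:determinacy}
Let $k_1,k_2>1$. The species $U$ is confined in every habitat for all $d,r>0$ if and only if $k_1\geq k_2^{\,2}$. The species $V$ is confined in every habitat for all $d,r>0$ if and only if $k_1\leq\sqrt{k_2}$.
\end{theorem}

\begin{proof}
By exchanging the species, it suffices to prove the first statement. Let $k_1\geq k_2^{\,2}$. Then $A>0$, so \eqref{N1} holds for every $\rho>1$. The quantity $\delta$ in \eqref{N2} is an affine function of $\rho$. It is positive at $\rho=1$, and at $\rho=0$ it equals
\[
\frac1{k_2}-\frac{k_2}{k_1}\geq0 .
\]
Hence \eqref{N2} holds for every $\rho\in(0,1]$, and Theorem \ref{thm:main} applies for all $d,r>0$.

If $k_1<k_2^{\,2}$, then the traveling wave on the homogeneous line has speed $c>0$ for small $d/r$ (\cite{ADD10}; see also \cite[Theorem 1.3]{MXZ26}). By Corollary \ref{cor:front}, $U$ is not confined in every habitat for such $d$ and $r$.
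\end{proof}

\begin{remark}
For $\sqrt{k_2}<k_1<k_2^{\,2}$ with $k_1\neq k_2$, we have not determined the exact range of $d/r$ in which $U$ is confined in every habitat. For instance, as $d/r\to\infty$, condition \eqref{N1} becomes $k_2<k_1(1+\sqrt{k_1})/2$, whereas the threshold on the line is $k_2=k_1^{\,2}$. We do not know whether some habitat allows $U$ to invade for parameters at which $c<0$ on the line.
\end{remark}

\end{document}
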